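\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=3.3cm,bottom=3.4cm,a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\widetilde{X}}
\newcommand{\G}{\Gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\step}[1]{\textit{\underline{#1}}}

\begin{document}
\title[A short proof of the uniform Ancona inequality]{A short proof of the uniform Ancona inequality on Gromov hyperbolic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group act geometrically on a locally finite Gromov hyperbolic metric graph with infinite boundary. We give a short proof of the theorem of Hong and Lim that Brownian motion satisfies Ancona's inequality uniformly up to the bottom of the spectrum, and that all the corresponding Martin boundaries equal the Gromov boundary. The proof is a moment estimate for the number of vertices of a ball visited by a path. It uses no barriers, no embedding into hyperbolic space and no recursion over scales.
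\end{abstract}
\maketitle

\section{Introduction}
The Martin boundary of a diffusion describes how its Green function behaves at infinity. Ancona \cite{A,A2} found that in negative curvature the Green function is multiplicative along geodesics up to a bounded factor, and deduced that the Martin boundary is the geometric one. His argument needs the spectral parameter to stay away from the bottom of the spectrum. That endpoint, which governs local limit theorems, was reached by Gou\"ezel and Lalley \cite{GL} for symmetric random walks on cocompact Fuchsian groups, by Gou\"ezel \cite{G,G2} on hyperbolic groups, and by Ledrappier and Lim \cite{LL} for Brownian motion on manifolds. Versions of the inequality for the Floyd metric appear in \cite{GGPY} and, up to the endpoint, in \cite{DG}.

On a metric graph, Brownian motion is constructed from a Dirichlet form (see \cite{FOT}, \cite{St1,St3}, \cite{BSSW}). Write $p(t,x,y)$ for its heat kernel, $\lambda_0$ for the bottom of the $L^2$-spectrum of $-\Delta$, and
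$$G_\lambda(x,y)=\int_0^\infty e^{\lambda t}p(t,x,y)\,dt$$
for the $\lambda$-Green function. Our purpose is to give a simpler proof of the two main theorems of Hong and Lim \cite{HL}. The first is the Ancona-Gou\"ezel inequality.

\begin{thm}[\cite{HL}, Theorem 1.1]\label{main1}
Let $\X$ be a connected, locally finite, complete metric graph. Assume that $\X$ is Gromov hyperbolic, that its Gromov boundary $\partial\X$ is infinite, and that a group $\G$ acts on it properly and cocompactly by isometries. Then $G_{\lambda_0}$ is finite, and there is a constant $C$ such that
\begin{equation}\label{ancona}
C^{-1}G_\lambda(x,y)G_\lambda(y,z)\le G_\lambda(x,z)\le C\,G_\lambda(x,y)G_\lambda(y,z)
\end{equation}
whenever $\lambda\in[0,\lambda_0]$ and $y$ lies on a geodesic from $x$ to $z$.
\end{thm}

For the second, fix $x_0\in\X$ and consider the Martin kernel $K_\lambda(x,y)=G_\lambda(x,y)/G_\lambda(x_0,y)$. The \emph{$\lambda$-Martin compactification} is the closure of $\{K_\lambda(\cdot,y):y\in\X\}$ under locally uniform convergence. The functions added in taking the closure form the \emph{$\lambda$-Martin boundary}.

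\begin{thm}[\cite{HL}, Theorem 1.2]\label{main2}
Under the same assumptions, for every $\lambda\in[0,\lambda_0]$ the map $y\mapsto K_\lambda(\cdot,y)$ extends to a homeomorphism from $\X\cup\partial\X$ onto the $\lambda$-Martin compactification. In particular, it identifies $\partial\X$ with the $\lambda$-Martin boundary.
\end{thm}

The difficulty lies in the upper bound of \eqref{ancona}. The proof in \cite{HL} follows the scheme of \cite{G}. One bounds the sum of $G_{\lambda_0}^2$ over spheres by concatenating group elements. One then embeds the space in $\mathbb H^n$ by the Bonk-Schramm theorem \cite{BS} and chooses exponentially many barriers at random, to show that the paths avoiding a ball have super-exponentially small weight. A recursion along the geodesic, taken from \cite{GL}, turns this into \eqref{ancona}. A further iteration gives a strong form of \eqref{ancona}, from which the Martin boundary is obtained.

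We use none of these steps. Instead, we count the vertices of the ball $B(y,n)$ visited by a path from $x$ to $z$. Call this number $N_n$.
\begin{enumerate}
\item By hyperbolicity, $\sum_n e^{-\varepsilon n}N_n$ is bounded below for \emph{every} path.
\item The $k$-th moment of $N_n$ is controlled by the $(k-1)$-th power of the Green matrix of the ball. Harnack's inequality is needed only at the two ends of this product, so its cost $e^{bn}$ does not depend on $k$.
\item The Green matrix of the ball has norm $O(n^3)$. Indeed, a truncation $g$ of the normalized Green function satisfies $\|g\|_2^2\le\|g\|_{op}\le Cn^{3/2}\|g\|_2$.
\end{enumerate}
Taking the $L^k$-norm in (1), for a single $k>b/\varepsilon$, gives \eqref{ancona}.

Several ingredients are borrowed. The idea of playing supermultiplicativity against square summability for $\lambda<\lambda_0$ is that of \cite[Lemma 2.5]{G}. The second inequality in (3) is Haagerup's inequality for hyperbolic groups \cite{Ha,J,H}, which we prove by the argument of \cite{CR,Sa}. Statement (1) is Frink's chain lemma \cite{Fr}, as used to construct visual metrics \cite{GH,BH}. It is a lower bound on Floyd length, and such bounds were applied to Ancona inequalities in \cite{GGPY,DG}. The computation in (2) is a variant of Kac's moment formula \cite{FP}, and the passage from Theorem \ref{main1} to Theorem \ref{main2} adapts Ancona's argument \cite{A,A2}. What appears to be new is the first inequality in (3) and the derivation of \eqref{ancona} from one moment. Apart from basic facts on Dirichlet forms and hyperbolic spaces, recalled in Section \ref{sec2}, everything is proved below.

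Section \ref{sec2} expresses the Green function through hitting times. Section \ref{sec3} contains the norm bound (3) and the finiteness of $G_{\lambda_0}$. The two theorems are proved in Section \ref{sec4}.

\section{Preliminaries: Brownian motion and hitting times}\label{sec2}
Let $\X$ and $\G$ be as in Theorem \ref{main1}. After suppressing the vertices of degree two, $\G$ permutes the vertices and the edges with finitely many orbits. Thus the degrees are bounded and the edge lengths lie in an interval $[l_m,l_M]\subset(0,\infty)$. Let $V$ be the vertex set. Fix $o\in V$ and an integer $D$ such that every point is within distance $D$ of $\G o$. For $n\ge1$ put
$$V_n(y)=V\cap B(y,n),\qquad \G_n=\{\gamma\in\G: d(o,\gamma o)\le n\}.$$
The letter $C$ denotes constants $\geq 1$ that depend only on $\X$, $\G$ and $o$, and never on $\lambda$. For example, $|V_n(y)|\le e^{Cn}$.

Let $(x|z)_y=\frac12\big(d(x,y)+d(y,z)-d(x,z)\big)$ be the Gromov product. Hyperbolicity means that for some $\delta>0$ and all points,
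\begin{equation}\label{hyp}
(x|z)_y\ge\min\{(x|w)_y,(w|z)_y\}-\delta .
\end{equation}
We use the following standard consequences (\cite{GH}, \cite[Chapter III.H]{BH}). Geodesics with common endpoints are uniformly close, and every geodesic triangle has a point uniformly close to its three sides. The space $\X\cup\partial\X$ is compact and metrizable. Since $\partial\X$ is infinite, $\G$ contains a free group of rank two, so $|\G_n|$ grows exponentially.

\subsection{Dirichlet form and Green function}
Let $\mu$ be the length measure. Let $W^1$ be the space of continuous functions $f$, absolutely continuous on edges, with $\|f\|_{W^1}^2=\int(f^2+f'^2)\,d\mu<\infty$. Then $\cE(f,g)=\int f'g'\,d\mu$ is a strongly local regular Dirichlet form with domain $W^1$. Its generator is $\Delta$, and $\lambda_0=\inf\{\cE(f,f):\|f\|_{L^2}=1\}\ge0$. The semigroup $e^{t\Delta}$ has a continuous, positive, symmetric, $\G$-invariant kernel $p(t,x,y)$. This kernel is the transition density of a strong Markov process $(\omega(t))_{t\ge0}$ with continuous paths, the Brownian motion (see \cite{BSSW}, \cite{St1,St3}, \cite{FOT}). We write $\Pb_x$ and $\E_x$ for its law and expectation when $\omega(0)=x$.

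\begin{lem}\label{sub}
Let $\lambda<\lambda_0$. Then $G_\lambda$ is the reproducing kernel of $W^1$ for the inner product $\cE-\lambda\langle\cdot,\cdot\rangle_{L^2}$. It is finite and continuous, and $\sum_{\gamma\in\G}G_\lambda(o,\gamma o)^2<\infty$.
\end{lem}
\begin{proof}
On each edge $e$ we have $\sup_e f^2\le C\int_e(f^2+f'^2)\,d\mu$. Summing over edges, and applying Cauchy-Schwarz along a geodesic, we get
\begin{equation}\label{sob}
\sup_{\X} f^2+\sum_{v\in V}f(v)^2\le C\|f\|_{W^1}^2,\qquad |f(x)-f(y)|^2\le d(x,y)\|f\|_{W^1}^2 .
\end{equation}
Since $\lambda<\lambda_0$, the inner product defines a norm equivalent to $\|\cdot\|_{W^1}$. So evaluation at $y$ is represented by some $R_y\in W^1$, which depends continuously on $y$. For $\phi\in L^2$, the number $\langle\phi,R_y\rangle_{L^2}$ is the value at $y$ of $(-\Delta-\lambda)^{-1}\phi=\int_0^\infty e^{\lambda t}e^{t\Delta}\phi\,dt$. The choice $\phi=e^{\lambda s}p(s,x,\cdot)$ gives
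$$e^{\lambda s}\,(e^{s\Delta}R_y)(x)=\int_s^\infty e^{\lambda t}p(t,x,y)\,dt.$$
The semigroup is strongly continuous on $W^1$, so letting $s\to0$ yields $R_y(x)=G_\lambda(x,y)$. The remaining claims follow from \eqref{sob}, as the stabilizer of $o$ is finite.
\end{proof}

\subsection{Hitting times}
Put $T_y=\inf\{t\ge0:\omega(t)=y\}$ and
$$F_\lambda(x,y)=\E_x\big[1_{T_y<\infty}\,e^{\lambda T_y}\big].$$
This function is $\G$-invariant and non-decreasing in $\lambda$, and $F_\lambda(y,y)=1$. By monotone convergence, $F_\lambda\to F_{\lambda_0}$ and $G_\lambda\to G_{\lambda_0}$ as $\lambda\uparrow\lambda_0$.

\begin{lem}\label{hit}
For $\lambda\le\lambda_0$, the function $F_\lambda$ is positive and finite, and for all $x,y,z\in\X$,
\begin{gather}
G_\lambda(x,y)=F_\lambda(x,y)\,G_\lambda(y,y),\label{GF}\\
F_\lambda(x,y)F_\lambda(y,z)\le F_\lambda(x,z).\label{super}
\end{gather}
\end{lem}
\begin{proof}
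Let $\lambda<0$ and $u\in W^1$. By \cite[Theorem 4.3.1]{FOT}, the function $F_\lambda(\cdot,y)u(y)$ is the projection of $u$ onto the orthogonal complement of $\{f\in W^1:f(y)=0\}$, for the inner product of Lemma \ref{sub}. No exceptional set occurs, because points have positive capacity by \eqref{sob}. The function $u=G_\lambda(\cdot,y)$ lies in this complement, which gives \eqref{GF} for $\lambda<0$. By uniqueness of Laplace transforms, $p(t,x,y)\,dt$ is the convolution of $p(t,y,y)\,dt$ with the law of $T_y$ on $[0,\infty)$. Hence \eqref{GF} holds in $(0,\infty]$ for every real $\lambda$, and $F_\lambda>0$.

Let $\lambda<\lambda_0$ and $\phi\ge0$. Discarding the time before $T_y$ and using the strong Markov property, we find $\int G_\lambda(x,\cdot)\phi\,d\mu\ge F_\lambda(x,y)\int G_\lambda(y,\cdot)\phi\,d\mu$. By continuity, $G_\lambda(x,z)\ge F_\lambda(x,y)G_\lambda(y,z)$ for all $z$. Dividing by $G_\lambda(z,z)$ gives \eqref{super}, which passes to the limit $\lambda_0$. Its case $z=x$ shows that $F_\lambda$ is finite.
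\end{proof}

\section{Harnack inequality and $\lambda$-Green functions}\label{sec3}
From now on $\lambda\in[-1,\lambda_0]$. In this section we bound the matrix $F_\lambda$ on a ball, uniformly in $\lambda$, and deduce that $G_\lambda$ and $F_\lambda$ are comparable.

\subsection{Harnack inequality}
\begin{lem}\label{harnack}
There is a constant $a$, independent of $\lambda$, such that $F_\lambda(x,y)\ge e^{-a(1+d(x,y))}$ and
\begin{equation}\label{har}
F_\lambda(x',y')\le e^{a(2+d(x,x')+d(y,y'))}F_\lambda(x,y)\qquad\text{for all }x,x',y,y'\in\X .
\end{equation}
\end{lem}
\begin{proof}
By Lemmas \ref{sub} and \ref{hit}, $F_{-1}$ is continuous and positive. By cocompactness there is $a>0$ with $F_\lambda(x,y)\ge F_{-1}(x,y)\ge e^{-a}$ for $d(x,y)\le1$. Applying \eqref{super} along a geodesic gives the first claim. The second follows from $F_\lambda(x,x')F_\lambda(x',y')F_\lambda(y',y)\le F_\lambda(x,y)$.
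\end{proof}

\subsection{Norm of the Green matrix of a ball}
For a finitely supported $g:\G\to[0,\infty)$, let $\|g\|_{op}$ be the norm on $\ell^2(\G)$ of the operator
$$L_g\psi(\alpha)=\sum_{\beta\in\G} g(\alpha^{-1}\beta)\psi(\beta)=\sum_{\gamma\in\G} g(\gamma)\psi(\alpha\gamma).$$

\begin{lem}[Haagerup's inequality]\label{rd}
If $g$ is supported in $\G_n$, then $\|g\|_{op}\le Cn^{3/2}\|g\|_2$.
\end{lem}
\begin{proof}
Let $I(\alpha,\beta)$ be the set of $\sigma\in\G$ such that $\sigma o$ is within distance $R$ of some geodesic from $\alpha o$ to $\beta o$. Fix $R$ so large that $I(\alpha,\beta)\cap I(\alpha,1)\cap I(\beta,1)$ is never empty. Since geodesics with common endpoints are uniformly close and the action is proper, at most $Cn$ elements $\sigma\in I(\alpha,\beta)$ satisfy $d(\sigma o,\alpha o)\le n+R$. In particular $|I(1,\gamma)|\le Cn$ for $\gamma\in\G_n$, and each $\alpha$ belongs to at most $Cn$ of the sets
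$$U_\sigma=\{\alpha\in\G:\sigma\in I(\alpha,1),\ d(\sigma o,\alpha o)\le n+R\}.$$
Let $P_\sigma=\{(\alpha,\beta)\in U_\sigma\times U_\sigma:\sigma\in I(\alpha,\beta)\}$. By the choice of $R$, every pair with $\alpha^{-1}\beta\in\G_n$ lies in some $P_\sigma$. Substituting $\beta=\alpha\gamma$, we have
$$\sum_{(\alpha,\beta)\in P_\sigma}g(\alpha^{-1}\beta)^2\le\sum_\gamma g(\gamma)^2\,\big|\{\alpha:\alpha^{-1}\sigma\in I(1,\gamma)\}\big|\le Cn\|g\|_2^2 .$$
For $\phi,\psi\ge0$, apply Cauchy-Schwarz first on each $P_\sigma$ and then in $\sigma$:
\[
\langle\phi,L_g\psi\rangle\le (Cn)^{1/2}\|g\|_2\sum_\sigma\|\phi1_{U_\sigma}\|_2\|\psi1_{U_\sigma}\|_2\le(Cn)^{3/2}\|g\|_2\|\phi\|_2\|\psi\|_2 .\qedhere
\]
\end{proof}

Supermultiplicativity provides an inequality in the opposite direction, and the two together bound both norms.

\begin{prop}\label{norm}
For all $\lambda\in[-1,\lambda_0]$, $n\ge1$ and $y\in\X$:
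\begin{enumerate}
\item $\sum_{\gamma\in\G_n}F_\lambda(o,\gamma o)^2\le Cn^3$;
\item the matrix $(F_\lambda(u,v))_{u,v\in V_n(y)}$ has norm at most $Cn^3$ on $\ell^2(V_n(y))$.
\end{enumerate}
\end{prop}
\begin{proof}
Both statements involve finitely many values of $F_\lambda$, so we may assume $\lambda<\lambda_0$. Put $f(\gamma)=F_\lambda(o,\gamma o)$ and $g=f1_{\G_n}$. Then $f\in\ell^2(\G)$ by Lemma \ref{sub} and \eqref{GF}, and $f(\alpha)f(\beta)\le f(\alpha\beta)$ by \eqref{super}. Hence, for every $k\ge1$,
\begin{align*}
\|g\|_2^{2k}=\sum_{\gamma_1,\dots,\gamma_k}g(\gamma_1)^2\cdots g(\gamma_k)^2
&\le\sum_{\gamma_1,\dots,\gamma_k}g(\gamma_1)\cdots g(\gamma_k)\,f(\gamma_1\cdots\gamma_k)\\
&=(L_g^kf)(1)\le\|g\|_{op}^k\|f\|_2 .
\end{align*}
Take $k$-th roots and let $k\to\infty$. The factor $\|f\|_2$, for which we have no uniform bound, disappears. With Lemma \ref{rd} we obtain
\begin{equation}\label{key}
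\|g\|_2^2\le\|g\|_{op}\le Cn^{3/2}\|g\|_2 .
\end{equation}
Thus $\|g\|_2\le Cn^{3/2}$, which gives (1), and then $\|g\|_{op}\le C^2n^3$.

For each $u\in V$ choose $\gamma_u\in\G$ with $d(u,\gamma_uo)\le D$. The map $u\mapsto\gamma_u$ is at most $C$-to-one. For $u,v\in V_n(y)$ we have $\gamma_u^{-1}\gamma_v\in\G_{2n+2D}$, and $F_\lambda(u,v)\le Cf(\gamma_u^{-1}\gamma_v)$ by \eqref{har}. So the norm in (2) is at most $C\|f1_{\G_{2n+2D}}\|_{op}\le Cn^3$.
\end{proof}

\subsection{Green function at the bottom of the spectrum}
\begin{thm}\label{finite}
For all $\lambda\in[-1,\lambda_0]$ we have $C^{-1}F_\lambda\le G_\lambda\le CF_\lambda$. In particular, $G_{\lambda_0}$ is finite. Moreover, $F_\lambda(x,y)\to0$ as $d(x,y)\to\infty$.
\end{thm}
\begin{proof}
Since $|\G_n|$ grows exponentially, Proposition \ref{norm}(1) gives a point $o'\in\G o$ with $F_{\lambda_0}(o,o')\le\frac12$. For $\lambda<\lambda_0$, \eqref{GF} shows that $F_\lambda$ is symmetric on $\G o$, so also $F_{\lambda_0}(o',o)\le\frac12$. For $s>0$ set
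$$\phi=\min\{F_{-1}(\cdot,o),F_{-1}(\cdot,o')\},\qquad J_s(x)=\E_x\Big[\int_0^se^{\lambda_0t}\phi(\omega(t))\,dt\Big].$$
As $0<\phi\le1$, the function $J_s$ is finite. With $T=T_{o'}$, the Markov property at time $t$ gives
$$\E_o\Big[\int_0^Te^{\lambda_0t}\phi(\omega(t))\,dt\Big]\le\E_o\Big[1_{T<\infty}\int_0^Te^{\lambda_0t}e^{-(T-t)}\,dt\Big]\le F_{\lambda_0}(o,o')\le\frac12 .$$
By the strong Markov property at $T$, it follows that $J_s(o)\le\frac12+\frac12J_s(o')$. The same holds with $o$ and $o'$ exchanged, so $J_s(o)\le1$. Letting $s\to\infty$ and using \eqref{GF},
$$1\ge\int G_{\lambda_0}(z,o)\phi(z)\,d\mu(z)\ge G_{\lambda_0}(o,o)\int\phi^2\,d\mu .$$
Therefore $0<G_{-1}(o,o)\le G_\lambda(o,o)\le G_{\lambda_0}(o,o)<\infty$. By \eqref{GF} and the symmetry of $G_\lambda$, we have $G_\lambda(y,y)=G_\lambda(o,o)F_\lambda(y,o)/F_\lambda(o,y)$. By \eqref{har}, this lies in $[C^{-1},C]$ when $d(y,o)\le D$, and hence for all $y$ by invariance. Now \eqref{GF} gives the first claim.

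The semigroup identity and Cauchy-Schwarz give $p(t,o,\gamma o)\le p(t,o,o)$. Thus, for $\lambda<\lambda_0$,
$$G_{\lambda_0}(o,\gamma o)\le G_\lambda(o,\gamma o)+\big(G_{\lambda_0}(o,o)-G_\lambda(o,o)\big).$$
Let $\gamma\to\infty$, using Lemma \ref{sub}, and then let $\lambda\uparrow\lambda_0$. We get $G_{\lambda_0}(o,\gamma o)\to0$. The last claim follows from the first, \eqref{har} and monotonicity in $\lambda$.
\end{proof}

\section{Ancona-Gou\"ezel inequality and Martin boundary}\label{sec4}
\subsection{Visits to a ball}
Fix $y\in\X$ and two vertices $x,z$. For a path $\omega$ starting at $x$ with $T_z<\infty$, let
$$N_n(\omega)=\big|\{u\in V_n(y):T_u\le T_z\}\big|$$
be the number of vertices of $B(y,n)$ that it visits on its way to $z$. We bound $N_n$ from below for each path, and from above on average. Choose $\varepsilon>0$ with $e^{2\varepsilon\delta}=2$.

\begin{lem}\label{chain}
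For every such path, $e^{-\varepsilon(x|z)_y}\le C\sum_{n\ge1}e^{-\varepsilon n}N_n(\omega)$.
\end{lem}
\begin{proof}
Put $q(u,v)=e^{-\varepsilon(u|v)_y}$. We show by induction on $m\ge1$ that any points $v_0,\dots,v_m$ satisfy
\begin{equation}\label{frink}
q(v_0,v_m)\le2S,\qquad\text{where } S=\sum_{i=0}^{m-1}q(v_i,v_{i+1}).
\end{equation}
Let $j\le m-1$ be the largest index for which the terms with $i<j$ add up to at most $S/2$. Then the terms with $i>j$ also add up to at most $S/2$. By induction, $q(v_0,v_j)\le S$ if $j>0$, and $q(v_{j+1},v_m)\le S$ if $j+1<m$. Also $q(v_j,v_{j+1})\le S$. At most two applications of \eqref{hyp} give $q(v_0,v_m)\le e^{2\varepsilon\delta}S=2S$.

The set $\omega([0,T_z])$ contains an edge path $x=v_0,\dots,v_m=z$ without repeated vertices. Since $(v_i|v_{i+1})_y\ge d(y,v_i)-l_M$, \eqref{frink} yields $q(x,z)\le C\sum_{i=0}^me^{-\varepsilon d(y,v_i)}$, which is also true if $m=0$. It remains to note that $v_i$ is counted in $N_n$ for $n=\lfloor d(y,v_i)\rfloor+1$.
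\end{proof}

Consider the measure $d\nu=1_{T_z<\infty}\,e^{\lambda T_z}\,d\Pb_x$ on paths. Its total mass is $F_\lambda(x,z)$.

\begin{lem}\label{moment}
There are constants $b$ and $C$, independent of $\lambda,x,y,z$, such that for all integers $k,n\ge1$,
$$\int N_n^k\,d\nu\le k!\,(Cn^3)^{k-1}e^{bn}\,F_\lambda(x,y)F_\lambda(y,z).$$
\end{lem}
\begin{proof}
The number $N_n^k$ counts the $k$-tuples of visited vertices of $V_n(y)$, and each tuple can be rearranged in the order of first visits. Hence
$$N_n^k\le k!\sum_{u_1,\dots,u_k\in V_n(y)}1_{\{T_{u_1}\le\dots\le T_{u_k}\le T_z\}}.$$
On the event in this sum, $T_z$ is the first time by which the path has visited $u_1,\dots,u_k,z$ successively. By the strong Markov property, the $\nu$-measure of the event is at most $F_\lambda(x,u_1)F_\lambda(u_1,u_2)\cdots F_\lambda(u_k,z)$. If $M$ is the matrix of Proposition \ref{norm}(2), we conclude that
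$$\int N_n^k\,d\nu\le k!\,\big\langle F_\lambda(x,\cdot),\,M^{k-1}F_\lambda(\cdot,z)\big\rangle_{\ell^2(V_n(y))}.$$
By \eqref{har}, the entries of the two vectors are at most $e^{a(n+2)}F_\lambda(x,y)$ and $e^{a(n+2)}F_\lambda(y,z)$, respectively. The lemma follows from $|V_n(y)|\le e^{Cn}$ and $\|M\|\le Cn^3$.
\end{proof}

\subsection{Proof of the inequality}
\begin{thm}\label{upper}
There are constants $\kappa$ and $C$ such that for all $\lambda\in[-1,\lambda_0]$ and $x,y,z\in\X$,
\begin{equation}\label{up}
F_\lambda(x,z)\le Ce^{\kappa(x|z)_y}F_\lambda(x,y)F_\lambda(y,z).
\end{equation}
\end{thm}
\begin{proof}
By \eqref{har}, moving $x$ and $z$ to nearest vertices changes both sides by bounded factors. So assume $x,z\in V$. Fix an integer $k>b/\varepsilon$ and take $L^k(\nu)$-norms in Lemma \ref{chain}. By Minkowski's inequality and Lemma \ref{moment},
\begin{align*}
e^{-\varepsilon(x|z)_y}F_\lambda(x,z)^{1/k}&\le C\sum_{n\ge1}e^{-\varepsilon n}\|N_n\|_{L^k(\nu)}\\
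&\le Ck\Big(\sum_{n\ge1}n^3e^{-(\varepsilon-b/k)n}\Big)\big(F_\lambda(x,y)F_\lambda(y,z)\big)^{1/k}.
\end{align*}
The series converges. Raising to the power $k$ gives \eqref{up} with $\kappa=k\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $y$ lies on a geodesic from $x$ to $z$, then $(x|z)_y=0$. So \eqref{super} and \eqref{up} give \eqref{ancona} with $F_\lambda$ in place of $G_\lambda$. By Theorem \ref{finite}, $G_\lambda$ is finite and uniformly comparable to $F_\lambda$.
\end{proof}

\subsection{Martin boundary}
Fix $\lambda\in[0,\lambda_0]$ and write $F=F_\lambda$ and $K=K_\lambda$. By \eqref{GF}, $K(x,y)=F(x,y)/F(x_0,y)$. By \eqref{super} and $F\ge F_{-1}$,
$$F_{-1}(x,x')\le\frac{K(x,y)}{K(x',y)}\le\frac1{F_{-1}(x',x)} .$$
Recall that $F_{-1}$ is continuous and equals $1$ on the diagonal, and that $K(x_0,y)=1$. By the Arzel\`a-Ascoli theorem, the functions $K(\cdot,y)$ form a relatively compact family, and all their limits are positive. We call $h$ a \emph{Martin function} if it is the limit of a sequence $K(\cdot,z_j)$ with $d(x_0,z_j)\to\infty$.

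\begin{lem}\label{mean}
Let $v$ be a real linear combination of Martin functions, and assume $v\ge0$. Then $v(x)\ge F(x,y)v(y)$ for all $x,y\in\X$.
\end{lem}
\begin{proof}
For $r>d(x,y)$, let $\tau$ be the hitting time of the finite set $A=\{y\}\cup\{w:d(x,w)=r\}$. For $w\in A$ put $H_r(w)=\E_x[1_{T_w=\tau<\infty}\,e^{\lambda\tau}]\le F(x,w)$. If $d(x,z)>r$, every path from $x$ to $z$ meets $A$, so the strong Markov property gives $F(x,z)=\sum_{w\in A}H_r(w)F(w,z)$. This linear relation passes to Martin functions, and then to $v$. Hence $v(x)\ge H_r(y)v(y)$. Finally, $H_r(y)\uparrow F(x,y)$ as $r\to\infty$, because paths are continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\xi\in\partial\X$, and let $y_n$ be the point at distance $n$ from $x_0$ on a geodesic ray from $x_0$ to $\xi$. Gromov products without a subscript are based at $x_0$.

\smallskip\noindent\step{Step 1. An upper bound for Martin functions:}
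Suppose that $z_j\to\xi$ and $K(\cdot,z_j)\to h$. Fix $x\in\X$ and $n\ge d(x_0,x)+\delta$. We have $(y_n|y_m)=n$ for $m\ge n$, and $(y_m|z_j)\to\infty$ as $m,j\to\infty$. So \eqref{hyp} gives $(y_n|z_j)\ge n-\delta\ge(x|z_j)$ for large $j$, and then $(x|y_n)\ge(x|z_j)-\delta$. Therefore
$$(x|z_j)_{y_n}=n-(y_n|z_j)+(x|z_j)-(x|y_n)\le2\delta .$$
Apply \eqref{up} to $x,y_n,z_j$, divide by $F(x_0,z_j)$ and let $j\to\infty$. We obtain
\begin{equation}\label{hup}
h(x)\le CF(x,y_n)\,h(y_n)\qquad\text{whenever }n\ge d(x_0,x)+\delta .
\end{equation}

\smallskip\noindent\step{Step 2. Convergence of the kernels:}
Let $h$ and $h'$ be limits along two sequences converging to $\xi$. Put $\theta=\inf h'/h$ and $\theta'=\inf h/h'$. Both are at most $1$, since $h(x_0)=h'(x_0)=1$. Lemma \ref{mean} for $v=h'-\theta h$, together with \eqref{hup}, gives
$$\limsup_{n\to\infty}\frac{v(y_n)}{h(y_n)}\le C\,\frac{v(x)}{h(x)}\qquad\text{for every }x\in\X .$$
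The infimum of the right-hand side is $0$, so $h'(y_n)/h(y_n)\to\theta$. Likewise $h(y_n)/h'(y_n)\to\theta'$. Thus $\theta\theta'=1$, which forces $\theta=\theta'=1$ and $h=h'$. By relative compactness, $K(\cdot,z)$ has a limit $K(\cdot,\xi)$ as $z\to\xi$. As $\xi$ is arbitrary, $y\mapsto K(\cdot,y)$ extends continuously to $\X\cup\partial\X$.

\smallskip\noindent\step{Step 3. Injectivity:}
By \eqref{hup} with $x=x_0$ and Theorem \ref{finite},
$$K(y_n,\xi)\ge C^{-1}F(x_0,y_n)^{-1}\to\infty .$$
Let $\eta\in\X\cup\partial\X$ be different from $\xi$. Then $(y_n|z)$ is bounded by some $r$ for all large $n$ and all $z\in\X$ near $\eta$. Applying \eqref{up} to $y_n,x_0,z$ and letting $z\to\eta$ gives $K(y_n,\eta)\le Ce^{\kappa r}F(y_n,x_0)\to0$. Hence $K(\cdot,\eta)\ne K(\cdot,\xi)$.

Next let $y\ne y'$ be points of $\X$. The number $J=\E_y\big[\int_0^\infty e^{\lambda t}1_{B(y,1)}(\omega(t))\,dt\big]$ is positive, and it is finite by Theorem \ref{finite} and \eqref{har}. Discarding the time before the first return to $y$ after $T_{y'}$ gives $J>F(y,y')F(y',y)J$. So $F(y,y')F(y',y)<1$, and $F(\cdot,y)$ is not proportional to $F(\cdot,y')$. Hence $K(\cdot,y)\neq K(\cdot,y')$.

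The extended map is thus a continuous injection of the compact space $\X\cup\partial\X$, in which $\X$ is dense. It is therefore a homeomorphism onto the closure of $\{K(\cdot,y):y\in\X\}$.
\end{proof}

\end{document}
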